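\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\title[The cocenter of the asymptotic Hecke algebra]{A short proof of the cocenter theorem for Braverman-Kazhdan's asymptotic Hecke algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\calclayout
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}
\newtheorem{defn}{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
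\newcommand{\fq}{\mathfrak q}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\begin{abstract}
Let $G$ be a reductive $p$-adic group, $\cH(G)$ its Hecke algebra, and $\cJ(G)$ the asymptotic Hecke algebra of Braverman and Kazhdan. We give a short proof of Suzuki's theorem, conjectured by Bezrukavnikov, Braverman and Kazhdan, that these two algebras have the same cocenter. We show directly that $\cJ(G)=\cH(G)+[\cJ(G),\cJ(G)]$, by Nakayama's lemma and an induction on the size of exponents. The proof uses no trace Paley-Wiener theorem and no classification of the simple modules of either algebra.
\end{abstract}

\maketitle

\section{Introduction}

Fix a non-archimedean local field $F$ of characteristic zero and a connected reductive $F$-group $\mathbf G$, and put $G=\mathbf G(F)$. Write $\cH(G)$ for the convolution algebra of locally constant, compactly supported complex functions on $G$, and $\cC(G)$ for Harish-Chandra's Schwartz algebra.

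In \cite{BK} Braverman and Kazhdan introduce an intermediate algebra $\cH(G)\subset\cJ(G)\subset\cC(G)$, cut out by a rationality condition on Fourier transforms. For split groups its Iwahori part is Lusztig's asymptotic Hecke algebra \cite{Lus,BK,BKK}. The cocenters of the Iwahori parts of $\cH(G)$ and $\cJ(G)$ are identified in \cite{BDD} and its appendix by Bezrukavnikov, Braverman and Kazhdan, who conjectured the same for the full algebras. The general result is due to Suzuki:

\begin{thm}[{\cite[Theorem~1.1]{Suz}}]\label{thm:main}
The natural map
\[
\cH(G)/[\cH(G),\cH(G)]\longrightarrow\cJ(G)/[\cJ(G),\cJ(G)]
\]
is bijective.
\end{thm}

For inner forms of $\mathrm{GL}_n$, Dawydiak \cite{Daw} has since used types to compare all the Hochschild homology groups. For general $G$, the only earlier argument we know is Suzuki's. It describes the completions of $\cJ(G)$ by projective representations of finite groups, classifies the simple $\cJ(G)$-modules, and derives a trace Paley-Wiener theorem for $\cJ(G)$. The Langlands classification then matches this with the trace Paley-Wiener theorem of \cite{BDK}.

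We give a direct proof. Injectivity is immediate from Kazhdan's density theorem, which \cite{Suz} also needs. For surjectivity we prove the following, where the subscript $K$ denotes $K$-biinvariant functions:

\begin{prop}\label{prop:surj}
For a basis of compact open subgroups $K\subset G$ we have $\cJ_K=\cH_K+[\cJ_K,\cJ_K]$.
\end{prop}

By Nakayama's lemma it is enough to prove this modulo a maximal ideal of the Bernstein center. Elements of the quotient are detected by finitely many induced representations $E_1,\dots,E_r$, which we order by the norms of their exponents. For each $k$ we find an element $e\in\cH_K$ which kills $E_1,\dots,E_{k-1}$ and satisfies
\begin{equation}\label{eq:idea}
\cJ_Ke\cJ_K=\cJ_K\qquad\text{and}\qquad e\cJ_K=e\cH_K\qquad\text{as operators on }E_k^K.
\end{equation}
Since $aeb\equiv eba$ modulo commutators, induction on $k$ finishes the proof.

\begin{example}
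Take $\mathbf G=\mathrm{SL}_2$, an Iwahori subgroup $K$, and the maximal ideal which kills the trivial representation. Then $E_1$ is the Steinberg representation, $E_2$ is a reducible principal series, and the quotient of $\cJ_K$ is $\C\times M_2(\C)$. The image of $\cH_K$ consists of the pairs $\left(d,\left(\begin{smallmatrix}a&b\\0&d\end{smallmatrix}\right)\right)$. For $k=2$ we take $a=1$ and $b=d=0$.
\end{example}

\begin{rmk}
We apply Nakayama's lemma to the cokernel of the map on cocenters. The proof of \cite[Theorem~5.2]{Suz} instead shows that an element is a sum of commutators by checking this modulo each maximal ideal of the center. That step needs more than finite generation. For instance, let $\mathbb Z/4$ act on $M_2(\C[x,y])$ by $(x,y)\mapsto(ix,-iy)$ together with conjugation by $\diag(1,-1)$. In the invariant algebra, $\diag(xy,-xy)$ is a sum of commutators in every fiber. It is not a sum of commutators, because the coefficient of $xy$ in the upper left entry is a trace. Our argument does not meet this issue.
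\end{rmk}

Several ingredients come from earlier work. The structure results of \S\ref{sec:finite} are versions of statements in \cite[\S4]{Suz}, and we prove them from scratch. Lemma~\ref{lem:exponents} is the classical estimate behind the Langlands classification \cite[\S XI.2]{BW}. Ordering representations by the norms of their exponents is a standard device, used for example in Solleveld's comparison of $\cH(G)$ with $\cC(G)$ \cite{Sol}. Checking a surjectivity statement about $\cJ$ one maximal ideal at a time goes back to \cite[\S2]{BK}. As far as we know, the argument through \eqref{eq:idea} is new.

Section~\ref{sec:prelim} states the classical results that we use. Section~\ref{sec:basic} describes $\cJ_K$ locally and constructs the representations $E_k$. Section~\ref{sec:proof} proves \eqref{eq:idea} and Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The asymptotic Hecke algebra}

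Fix a maximal split torus $A_0$, a minimal parabolic subgroup containing it, and a special maximal compact subgroup $K_0$ adapted to $A_0$. All Levi and parabolic subgroups contain $A_0$, and ``root'' means root of $A_0$. We represent elements of the Weyl group $W$ in $K_0$. Give $\fa^*=X^*(A_0)\otimes\R$ a $W$-invariant inner product.

For a Levi subgroup $M$, let $\fa_M^*\subset\fa^*$ be the orthogonal complement of the roots of $M$, and let $\cP(M)$ be the set of parabolic subgroups with Levi factor $M$. Let $\Psi(M)$ be the complex torus of unramified characters of $M$, and $\Psi_u(M)$ the Zariski dense subgroup of unitary ones. The positive-valued unramified characters are the $\chi_\nu$ with $\nu\in\fa_M^*$, where $\chi_{s\lambda}=|\lambda|_F^s$ for a rational character $\lambda$ of $M$. Define $\re\chi\in\fa_M^*$ by $|\chi|=\chi_{\re\chi}$. For $P=MU\in\cP(M)$ put
\[
\Psi_P^-=\{\chi\in\Psi(M):\langle\re\chi,\alpha\rangle\le0\text{ for every root $\alpha$ of }U\}.
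\]
These sets contain $\Psi_u(M)$, and together they cover $\Psi(M)$.

Parabolic induction $I_P^G$ and Jacquet restriction $r_P^G$ are normalized. We realize $I_P^G(\sigma\otimes\chi)$ on a space of functions on $K_0$, which does not depend on $\chi$.

\begin{defn}[\cite{BK}]\label{def:J}
A function $f\in\cC(G)$ belongs to $\cJ(G)$ if, for every parabolic subgroup $P=MU$ and every irreducible tempered representation $\sigma$ of $M$, the function $\chi\mapsto I_P^G(\sigma\otimes\chi)(f)$ on $\Psi_u(M)$ is the restriction of a rational function on $\Psi(M)$ with no pole in $\Psi_P^-$.
\end{defn}

\begin{rmk}
This is the sign used in \cite{BK}, while \cite{Suz} uses the opposite cone. The anti-automorphism $f(g)\mapsto f(g^{-1})$ of $\cC(G)$ preserves $\cH(G)$ and exchanges the two versions of $\cJ(G)$, because $I_P^G(\sigma\otimes\chi)$ is dual to $I_P^G(\sigma^\vee\otimes\chi^{-1})$. So Theorem~\ref{thm:main} does not depend on the sign.
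\end{rmk}

\subsection{The Bernstein center}

By \cite[2.13 and 3.9]{Ber}, there is a basis of compact open subgroups $K\subset K_0$ with the following properties. The representations generated by their $K$-fixed vectors form a finite product of Bernstein blocks, and $\pi\mapsto\pi^K$ is an equivalence from this category to $\cH_K$-modules. The center $Z$ of $\cH_K$ is the ring of regular functions on the affine variety of cuspidal supports of these blocks. We fix such a $K$.

A \emph{discrete pair} $(M,\delta)$ consists of a Levi subgroup $M$ and an irreducible unitary representation $\delta$ of $M$, square-integrable modulo the center, such that the spaces
\[
V_P=I_P^G(\delta)^K,\qquad P\in\cP(M),
\]
are nonzero. Once a discrete pair is given, $\cO$ denotes the ring of regular functions on $\Psi(M)$, and $\cO_x$ its local ring at $x$.

All the $I_P^G(\delta\otimes\chi)$ lie in one of the blocks above. An element of $Z$ acts on them by a scalar independent of $P$, which gives a homomorphism $Z\to\cO$. This homomorphism is finite. Indeed, if $\delta$ has cuspidal support on $M_1\subset M$, then the corresponding map of varieties is the finite map $\Psi(M)\to\Psi(M_1)$ followed by the quotient by a finite group.

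\subsection{Intertwining operators}

Let $(M,\delta)$ be a discrete pair. For $f\in\cC_K$ and $\chi\in\Psi_u(M)$, write $\hat f_P(\chi)\in\End V_P$ for the action of $f$ on $I_P^G(\delta\otimes\chi)^K$.

The standard intertwining operators $J_{P'|P}(\chi)\colon V_P\to V_{P'}$ are rational in $\chi$ and generically invertible. Conjugation by them gives rational families of algebra isomorphisms
\[
c_{P'|P}(\chi)\colon\End V_P\to\End V_{P'}.
\]
We use three of their properties \cite[\S\S IV.1, IV.3 and Lemme~V.3.1]{Wal}:
\begin{itemize}
\item[(c1)] $c_{P''|P'}\,c_{P'|P}=c_{P''|P}$;
\item[(c2)] $c_{P'|P}$ has no pole on $\Psi_u(M)$;
\item[(c3)] if $P$ and $P'$ are adjacent and generate a parabolic subgroup with Levi factor $M'\supset M$, then $c_{P'|P}$ is invariant under translation by $\Psi(M')$.
\end{itemize}
Call a family $(\eta_P)_{P\in\cP(M)}$ of functions with values in $\End V_P$ \emph{compatible} if $\eta_{P'}=c_{P'|P}\,\eta_P$ for all $P,P'$.

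Let $\Gamma$ be the finite group of pairs $\gamma=(w,\psi)\in N_G(M)/M\ltimes\Psi_u(M)$ such that $w\delta\simeq\delta\otimes\psi$. It acts on $\Psi(M)$ by $\gamma\chi=\psi\cdot w\chi$, and $\gamma\Psi_P^-=\Psi_{wP}^-$. Left translation by $w$ gives an isomorphism $t_\gamma\colon I_P^G(\delta\otimes\chi)\to I_{wP}^G(\delta\otimes\gamma\chi)$, independent of $\chi$ and well defined up to a scalar. By transport of structure, $\Gamma$ acts on compatible families by
\[
(\gamma\eta)_{wP}(\gamma\chi)=t_\gamma\,\eta_P(\chi)\,t_\gamma^{-1}.
\]
Harish-Chandra's Plancherel theorem takes the following form.

\begin{prop}[{\cite[VII.1.3, VII.2.5, VIII.1.1, VIII.1.2]{Wal}}]\label{prop:plancherel}
There are finitely many discrete pairs up to conjugation and unitary unramified twist. Let $\Delta$ be any set of representatives. Then $f\mapsto(\hat f_P)$ is an isomorphism from $\cC_K$ onto the direct sum, over $\Delta$, of the algebras of $\Gamma$-invariant compatible families of smooth functions on $\Psi_u(M)$. It is continuous for the $C^\infty$ topology.
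\end{prop}

\subsection{Exponents}

We call a representation \emph{tempered} if it has finite length and tempered composition factors; it need not be semisimple.

Let $\nu\in\fa^*$ be antidominant. Let $Q_\nu=L_\nu U_\nu$ be the standard parabolic subgroup such that the roots of $L_\nu$ are those orthogonal to $\nu$. Then $\nu\in\fa_{L_\nu}^*$, and $\langle\alpha,\nu\rangle<0$ for every root $\alpha$ of $U_\nu$. For a tempered representation $\sigma$ of $L_\nu$, put
\[
I_\nu(\sigma)=I_{Q_\nu}^G(\sigma\otimes\chi_\nu).
\]
For a representation $\pi$ of $G$ of finite length, the \emph{exponents} of $r_{Q_\nu}^G(\pi)$ are the real parts, in $\fa_{L_\nu}^*$, of the generalized eigencharacters of the split center of $L_\nu$. Let $r_\nu(\pi)$ be the direct summand of $r_{Q_\nu}^G(\pi)$ with exponent $\nu$. The functor $r_\nu$ is exact.

\begin{lemma}\label{lem:exponents}
Let $\mu,\nu$ be antidominant with $\|\mu\|\le\|\nu\|$, and let $\sigma$ be a tempered representation of $L_\mu$. If $\mu\ne\nu$, then $r_\nu I_\mu(\sigma)=0$. If $\mu=\nu$, then evaluation at $1\in G$ induces an isomorphism $r_\nu I_\nu(\sigma)\simeq\sigma\otimes\chi_\nu$.
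\end{lemma}

\begin{proof}
Write $Q=LU$ for $Q_\nu$. By the geometric lemma \cite[2.12]{BZ}, $r_Q^GI_\mu(\sigma)$ has a filtration with one piece
\[
I^L_{L\cap wQ_\mu}\,r^{wL_\mu}_{Q\cap wL_\mu}(w\sigma\otimes\chi_{w\mu})
\]
for each double coset $w\in W_L\backslash W/W_{L_\mu}$. Apply Casselman's criterion \cite[III.2.2]{Wal} to the tempered representation $w\sigma$. It shows that each exponent of this piece is the projection to $\fa_L^*$ of $w\mu+\beta$, where $\beta$ is a nonnegative combination of roots of $U\cap wL_\mu$. In particular $\langle\beta,\nu\rangle\le0$. If such an exponent equals $\nu$, then
\[
\|\nu\|^2=\langle w\mu+\beta,\nu\rangle\le\langle w\mu,\nu\rangle\le\|\mu\|\,\|\nu\|\le\|\nu\|^2,
\]
so $w\mu=\nu$. Since both vectors $\mu,\nu$ are antidominant, $\mu=\nu$ and $w\in W_L$. The piece for this double coset is the quotient $\sigma\otimes\chi_\nu$ given by evaluation at $1$.
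\end{proof}

\begin{cor}\label{cor:sub}
For every subrepresentation $\pi\subset I_\nu(\sigma)$ there is a subrepresentation $\sigma'\subset\sigma$ such that $\pi\subset I_\nu(\sigma')$ and $r_\nu(\pi)=r_\nu I_\nu(\sigma')$. In particular, $r_\nu(\pi)\ne0$ if $\pi\ne0$.
\end{cor}

\begin{proof}
Take $\sigma'=\{\phi(1):\phi\in\pi\}$. Then $\pi\subset I_\nu(\sigma')$, because $\phi(g)=(g\phi)(1)$. Evaluation at $1$ maps $r_{Q_\nu}^G(\pi)$ onto $\sigma'\otimes\chi_\nu$ and kills the summands with exponent other than $\nu$. So it maps $r_\nu(\pi)$ onto $\sigma'\otimes\chi_\nu$. Now apply Lemma~\ref{lem:exponents} to $\sigma'$.
\end{proof}

\section{Basic properties of the asymptotic Hecke algebra}\label{sec:basic}

\subsection{Finiteness and local structure}\label{sec:finite}

For a discrete pair $(M,\delta)$, let $\cA=\cA_{M,\delta}$ be the $\cO$-algebra of compatible families of rational functions $\eta_P\colon\Psi(M)\to\End V_P$ such that each $\eta_P$ has no pole in $\Psi_P^-$. The group $\Gamma$ acts on $\cA$. Proposition~\ref{prop:plancherel} restricts to an isomorphism
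\begin{equation}\label{eq:J}
\cJ_K\simeq\bigoplus_{(M,\delta)\in\Delta}\cA_{M,\delta}^\Gamma.
\end{equation}
Indeed, since $\Psi_u(M)$ is Zariski dense, the right side consists of the $f\in\cC_K$ which satisfy Definition~\ref{def:J} for square-integrable $\sigma$. The remaining cases of the definition follow from these. For if $Q$ has Levi factor $L$, an irreducible tempered representation $\sigma$ of $L$ is a direct summand of some $I_{P\cap L}^L(\delta)$ with $P\subset Q$ and $\delta$ square-integrable \cite[III.4.1]{Wal}. Then $I_Q^G(\sigma\otimes\chi)$ is a direct summand of $I_P^G(\delta\otimes\chi)$, independent of $\chi\in\Psi(L)$, and restriction of characters maps $\Psi_Q^-$ into $\Psi_P^-$.

\begin{lemma}\label{lem:poles}
No irreducible component of the polar divisor of $c_{P'|P}$ meets both $\Psi_P^-$ and $\Psi_{P'}^-$.
\end{lemma}

\begin{proof}
Factor $c_{P'|P}$ along a minimal gallery, using (c1). A component $D$ of its polar divisor is then a polar component of one factor. That factor crosses the wall of a root $\alpha$ which is positive for $P$ and negative for $P'$. Let $M'$ be the Levi subgroup attached to it in (c3), so that $\fa_{M'}^*=\fa_M^*\cap\alpha^\perp$.

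By (c3), $D$ is a coset of the image of $\Psi(M')$, a subtorus of codimension one. So $\langle\re\chi,\alpha\rangle$ is constant on $D$. If the constant were zero, $D$ would contain a unitary character, contrary to (c2). But $\langle\re\chi,\alpha\rangle$ is $\le0$ on $\Psi_P^-$ and $\ge0$ on $\Psi_{P'}^-$.
\end{proof}

\begin{prop}\label{prop:local}
The $\cO$-module $\cA$ is finitely generated. For $x\in\Psi_P^-$, the map $\eta\mapsto\eta_P$ induces an isomorphism $\cO_x\otimes_\cO\cA\simeq\cO_x\otimes\End V_P$.
\end{prop}

\begin{proof}
The map $\eta\mapsto\eta_P$ is injective. Let $d\in\cO$ be a common denominator of the $c_{P|P'}$. For $\eta\in\cA$, the function $d\eta_P=d\,c_{P|P'}\eta_{P'}$ is regular on every $\Psi_{P'}^-$, hence everywhere. So $\cA$ embeds in $d^{-1}\cO\otimes\End V_P$ and is finitely generated.

Let $x\in\Psi_P^-$. Choose $p\in\cO$ with $p(x)\ne0$ which clears all the polar components of the $c_{P'|P}$ that miss $x$. By Lemma~\ref{lem:poles}, $p\,c_{P'|P}$ has no pole in $\Psi_{P'}^-$. So for every $T\in\End V_P$ the family $\eta_{P'}=p\,c_{P'|P}T$ lies in $\cA$, and $\eta_P=pT$.
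\end{proof}

By \eqref{eq:J} and Proposition~\ref{prop:local}, $Z$ is central in $\cJ_K$ and $\cJ_K$ is a finitely generated $Z$-module.

\begin{cor}\label{cor:ss}
For $x\in\Psi_P^-$, the space $I_P^G(\delta\otimes x)^K$, with $f$ acting by $\hat f_P(x)$, is a semisimple $\cJ_K$-module.
\end{cor}

\begin{proof}
We may assume that $(M,\delta)\in\Delta$. By Proposition~\ref{prop:local}, evaluation at $x$ is a surjection $\cA\to\End V_P$. Let $\fp$ be its kernel. Then $S=\cA/\bigcap_{\gamma\in\Gamma}\gamma\fp$ is a finite-dimensional semisimple algebra. By averaging, $\cA^\Gamma$ maps onto $S^\Gamma$, so it suffices to show that $S^\Gamma$ is semisimple.

Let $t$ be the trace of the regular representation of $S$. It is $\Gamma$-invariant, and the form $t(ab)$ is nondegenerate. Let $a$ lie in the radical of $S^\Gamma$, and let $b\in S$ have average $\bar b$. Then $t(ab)=t(a\bar b)=0$, since $a\bar b$ is nilpotent. Hence $a=0$.
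\end{proof}

\subsection{Jet modules}

Let $(M,\delta)$ be a discrete pair, $x\in\Psi_P^-$, and $\fq\subset\cO_x$ an ideal of finite codimension. Let $M$ act on $\cO_x/\fq$ through the tautological character $M\to\cO^\times$. The representation
\begin{equation}\label{eq:jet}
I_P^G(\delta\otimes\cO_x/\fq)
\end{equation}
has finite length, and its space of $K$-fixed vectors is $V_P\otimes\cO_x/\fq$. We let $f\in\cJ_K$ act on this space by $\hat f_P\bmod\fq$, which extends the action of $\cH_K$. This $\cJ_K$-module has a filtration whose pieces are copies of $I_P^G(\delta\otimes x)^K$.

Conjugating all the data by an element of $W$ does not change the module. We may therefore assume that $P$ is standard, and then $\re x$ is antidominant.

\begin{defn}
Let $\nu$ be antidominant. A \emph{jet module of exponent $\nu$} is a finite direct sum of representations \eqref{eq:jet} with $P$ standard and $\re x=\nu$.
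\end{defn}

By induction in stages, a jet module of exponent $\nu$ has the form $I_\nu(\sigma)$. Here $\sigma$ is the direct sum of the representations $I_{P\cap L_\nu}^{L_\nu}(\delta\otimes\cO_x/\fq)\otimes\chi_{-\nu}$. It is tempered because each $x\chi_{-\nu}$ is unitary.

\begin{lemma}\label{lem:faithful}
Let $\fm\subset Z$ be a maximal ideal. There are jet modules $E_1,\dots,E_r$ with distinct exponents such that every $f\in\cJ_K$ which kills all the $E_i^K$ lies in $\fm\cJ_K$.
\end{lemma}

\begin{proof}
Averaging over $\Gamma$ is $Z$-linear, so $\cA^\Gamma/\fm\cA^\Gamma$ embeds in $\cA/\fm\cA$. For each of the finitely many $x\in\Psi(M)$ above $\fm$, choose $P_x$ with $x\in\Psi_{P_x}^-$. Proposition~\ref{prop:local} gives
\[
\cA/\fm\cA\simeq\prod_x\,(\cO_x/\fm\cO_x)\otimes\End V_{P_x},
\]
and this algebra acts faithfully on $\bigoplus_xI_{P_x}^G(\delta\otimes\cO_x/\fm\cO_x)^K$. Do this for each pair in $\Delta$, conjugate each $P_x$ to a standard parabolic subgroup, and group the summands by exponent.
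\end{proof}

\begin{lemma}\label{lem:stable}
Let $E=I_\nu(\sigma)$ be a jet module and $\sigma'\subset\sigma$ a subrepresentation. Then $I_\nu(\sigma')^K$ is stable under $\cJ_K$.
\end{lemma}

\begin{proof}
Write $Q=LU$ for $Q_\nu$, and let $(P_i,\delta_i,x_i,\fq_i)$ be the data of the summands of $E$. For $f\in\cJ_K$ and $\psi\in\Psi(L)$, let $f_\psi\in\End E^K$ act on the $i$th summand by the class of $\chi\mapsto\hat f_{P_i}(\chi\psi)$ modulo $\fq_i$. Its entries are linear combinations of derivatives of the $\hat f_{P_i}$ at $x_i\psi$. So $f_\psi$ is rational in $\psi$, and it is regular at $\psi=1$ and on $\chi_{-\nu}\Psi_u(L)$.

For $h\in\cH_K$, the operator $h_\psi$ is the action of $h$ on $I_Q^G(\sigma\otimes\chi_\nu\psi)^K$. It therefore preserves $I_Q^G(\sigma'\otimes\chi_\nu\psi)^K$. As a space of functions on $K_0$, this is $I_\nu(\sigma')^K$ for every $\psi$.

Let $\psi\in\chi_{-\nu}\Psi_u(L)$. Then each $x_i\psi$ is unitary, so the derivatives above can be computed along the unitary characters. By Proposition~\ref{prop:plancherel}, $f\mapsto f_\psi$ is then continuous for the topology of $\cC_K$. Since $\cH_K$ is dense in $\cC_K$, the operator $f_\psi$ preserves $I_\nu(\sigma')^K$. These $\psi$ are Zariski dense in $\Psi(L)$, so the same holds at $\psi=1$.
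\end{proof}

\section{Proof of the cocenter theorem}\label{sec:proof}

We first establish \eqref{eq:idea}.

\begin{prop}\label{prop:key}
Let $E$ be a jet module of exponent $\nu$, and let $e\in\cH_K$ act on $E^K$ as an idempotent. Suppose that for every composition factor $\pi$ of $E$ we have $e\pi^K\ne0$ if and only if $r_\nu(\pi)\ne0$. Then:
\begin{enumerate}
\item $\cJ_Ke\cJ_K$ and $\cJ_K$ have the same image in $\End E^K$;
\item $e\cJ_K$ and $e\cH_K$ have the same image in $\End E^K$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $e$ acts as an idempotent and $r_\nu$ is exact, the hypothesis extends to every $\pi$ of finite length whose composition factors occur in $E$.

(1) Let $B$ be the image of $\cJ_K$. If $BeB\ne B$, then $e$ kills some simple $B$-module $S$. As $E^K$ is faithful, $S$ is a composition factor of $E^K$, and hence of one of the pieces $I_P^G(\delta\otimes x)^K$. By Corollary~\ref{cor:ss}, $S$ is a \emph{submodule} of this piece. So $S=\pi^K$ for a nonzero subrepresentation $\pi\subset I_P^G(\delta\otimes x)$. Corollary~\ref{cor:sub} gives $r_\nu(\pi)\ne0$. Thus $eS\ne0$, a contradiction.

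(2) Let $v_1,\dots,v_n$ be a basis of $E^K$. Consider the vector $v=(v_1,\dots,v_n)$ in the jet module $E^n=I_\nu(\sigma)$. Let $\pi$ be the subrepresentation generated by $v$, so that $\pi^K=\cH_Kv$. By Corollary~\ref{cor:sub} there is $\sigma'\subset\sigma$ with $\pi\subset I_\nu(\sigma')$ and $r_\nu(I_\nu(\sigma')/\pi)=0$. Hence $e\,I_\nu(\sigma')^K=e\pi^K$. Lemma~\ref{lem:stable} now gives
\[
e\cJ_Kv\subset e\,I_\nu(\sigma')^K=e\cH_Kv.
\]
An operator on $E^K$ is determined by its effect on $v$, so (2) follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:surj}]
The subspace $N=\cH_K+[\cJ_K,\cJ_K]$ is a $Z$-submodule of the finitely generated $Z$-module $\cJ_K$. By Nakayama's lemma it suffices to show that $\cJ_K=N+\fm\cJ_K$ for every maximal ideal $\fm\subset Z$. Take $E_1,\dots,E_r$ as in Lemma~\ref{lem:faithful}, numbered so that their exponents satisfy $\|\nu_1\|\le\dots\le\|\nu_r\|$. We show by induction on $k$ that every $f\in\cJ_K$ acts on $E_1^K\oplus\dots\oplus E_k^K$ as some element of $N$ does. The case $k=0$ is empty, and the case $k=r$ is what we need.

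After subtracting an element of $N$, we may assume that $f$ kills $E_j^K$ for $j<k$. The image of $\cH_K$ in $\End(\bigoplus_jE_j^K)$ is a finite-dimensional algebra. Its quotient by the radical is $\prod_\pi\End\pi^K$, where $\pi$ runs over the distinct composition factors of $\bigoplus_jE_j$. Idempotents lift modulo the radical. So there is $e\in\cH_K$ which acts on $\bigoplus_jE_j^K$ as an idempotent, and acts on $\pi^K$ by $1$ if $r_{\nu_k}(\pi)\ne0$ and by $0$ otherwise. For $j<k$, Lemma~\ref{lem:exponents} gives $r_{\nu_k}(E_j)=0$, so $e$ kills $E_j^K$.

By Proposition~\ref{prop:key} there are $a_i,b_i\in\cJ_K$ and $h\in\cH_K$ such that, on $E_k^K$,
\[
f=\sum_ia_ieb_i\qquad\text{and}\qquad e\sum_ib_ia_i=eh.
\]
Both equations also hold on $E_j^K$ for $j<k$, where all their terms vanish. So $f$ acts on $E_1^K\oplus\dots\oplus E_k^K$ as
\[
eh+\sum_i[a_i,eb_i]\in N.\qedhere
\]
\end{proof}

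\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\cJ(G)$ is the union of the $\cJ_K$, Proposition~\ref{prop:surj} gives surjectivity.

For injectivity, let $h\in\cH(G)\cap[\cJ(G),\cJ(G)]$. The algebra $\cC(G)$ acts by operators of finite rank on each irreducible tempered representation, so $h$ has trace zero on all of them. Kazhdan's density theorem \cite[Theorem~0]{Kaz} states that an element of $\cH(G)$ with this property lies in $[\cH(G),\cH(G)]$.
\end{proof}

\begin{rmk}
The density theorem for $\cJ(G)$, which is the injectivity half of Suzuki's trace Paley-Wiener theorem, now follows. Suppose that $f\in\cJ(G)$ has trace zero on every irreducible tempered representation. By Proposition~\ref{prop:surj}, $f$ is congruent modulo $[\cJ(G),\cJ(G)]$ to some $h\in\cH(G)$. Kazhdan's theorem applies to $h$, so $f\in[\cJ(G),\cJ(G)]$.
\end{rmk}

\begin{thebibliography}{BDD}

\bibitem[Ber]{Ber} J.~Bernstein, \emph{Le ``centre'' de Bernstein}, r\'edig\'e par P.~Deligne, in: Repr\'esentations des groupes r\'eductifs sur un corps local, Hermann, Paris, 1984, 1--32.

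\bibitem[BDK]{BDK} J.~Bernstein, P.~Deligne and D.~Kazhdan, \emph{Trace Paley-Wiener theorem for reductive $p$-adic groups}, J. Analyse Math. \textbf{47} (1986), 180--192.

\bibitem[BZ]{BZ} I.~N. Bernstein and A.~V. Zelevinsky, \emph{Induced representations of reductive $p$-adic groups.~I}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{10} (1977), 441--472.

\bibitem[BDD]{BDD} R.~Bezrukavnikov, S.~Dawydiak and G.~Dobrovolska, \emph{On the structure of the affine asymptotic Hecke algebras}, with an appendix by R.~Bezrukavnikov, A.~Braverman and D.~Kazhdan, Transform. Groups \textbf{28} (2023); arXiv:2110.15903.

\bibitem[BKK]{BKK} R.~Bezrukavnikov, I.~Karpov and V.~Krylov, \emph{A geometric realization of the asymptotic affine Hecke algebra}, arXiv:2312.10582.

\bibitem[BW]{BW} A.~Borel and N.~Wallach, \emph{Continuous cohomology, discrete subgroups, and representations of reductive groups}, 2nd ed., Amer. Math. Soc., 2000.

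\bibitem[BK]{BK} A.~Braverman and D.~Kazhdan, \emph{Remarks on the asymptotic Hecke algebra}, in: Lie groups, geometry, and representation theory, Progr. Math. \textbf{326}, Birkh\"auser, 2018, 91--108; arXiv:1704.03019.

\bibitem[Daw]{Daw} S.~Dawydiak, \emph{On Braverman-Kazhdan's asymptotic Hecke algebra for inner forms of $\mathrm{GL}_n$}, arXiv:2606.21313.

\bibitem[Kaz]{Kaz} D.~Kazhdan, \emph{Cuspidal geometry of $p$-adic groups}, J. Analyse Math. \textbf{47} (1986), 1--36.

\bibitem[Lus]{Lus} G.~Lusztig, \emph{Cells in affine Weyl groups, II}, J. Algebra \textbf{109} (1987), 536--548.

\bibitem[Sol]{Sol} M.~Solleveld, \emph{Periodic cyclic homology of reductive $p$-adic groups}, J. Noncommut. Geom. \textbf{3} (2009), 501--558.

\bibitem[Suz]{Suz} K.~Suzuki, \emph{Trace Paley-Wiener theorem for Braverman-Kazhdan's asymptotic Hecke algebra}, arXiv:2407.02752.

\bibitem[Wal]{Wal} J.-L. Waldspurger, \emph{La formule de Plancherel pour les groupes $p$-adiques (d'apr\`es Harish-Chandra)}, J. Inst. Math. Jussieu \textbf{2} (2003), 235--333.

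\end{thebibliography}

\end{document}
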